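\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\title{Caging the Flapping Birds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\startproof{\medskip\noindent{\bf Proof: }}
\def\endproof{$\spadesuit$ \medskip}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}

\begin{document}
\maketitle

\begin{abstract}
R.~E.~Schwartz proved that the $(k+1,k)$ diagonal map $\Delta_k$
preserves a class of star-shaped $n$-gons, the $k$-birds, and shrinks
each of them to a point. We prove a uniform version of his theorem for
all $k\geq 2$ and $n>3k$. The birds whose energy is at least $\epsilon$
form a compact set modulo projective transformations, and they shrink at
an explicit exponential rate. This implies Schwartz's pre-compactness
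conjecture. We also show that the collapse point is the eigenvector for
the largest real eigenvalue of an invariant $3\times 3$ matrix which is
rational in the vertices. So the collapse point of any bird can be found
by solving a cubic.
\end{abstract}

\section{Introduction}

\subsection{Context}

Convex polygons are the tamest residents of the pentagram zoo, and three
facts account for their good behavior. Their orbits under the pentagram
map shrink exponentially fast \cite{SCH1}. Modulo projective
transformations, an invariant function confines each orbit to a compact
set \cite{SCH1}, \cite{SCH2}. Finally, by a theorem of M.~Glick
\cite{GLICK}, the limit point is an eigenvector of a matrix that one can
write down from the vertices. Q.~Aboud and A.~Izosimov \cite{AI}
explained this matrix as an infinitesimal monodromy.

The birds arrived more recently. In \cite{BIRD}, Schwartz found a class
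of polygons, not necessarily convex, which is preserved by the $(k+1,k)$
diagonal map, and he proved that their orbits shrink to points. His
argument gives no rate of shrinking. He left the pre-compactness of the
orbits as a conjecture, and he asked whether the limit point is
algebraic. In this paper we establish all three facts for all birds.

Two later papers are close to ours. Z.~Zou \cite{ZOU} proves
pre-compactness for certain twisted polygons under the $(2,1)$ and
$(3,1)$ diagonal maps, and discusses the conjecture for birds.
J.-B.~Stiegler \cite{STI} shows that when a polygon map has a
{\it scaling symmetry\/} on the space of twisted polygons, the collapse
point of a closed polygon is fixed by the infinitesimal monodromy. We
compare his result with ours in \S\ref{introcollapse}.

\subsection{The Maps and the Birds}

Throughout the paper $k\geq 2$ and $n>3k$. We abbreviate
$$K=k+1,\hskip 30pt M=2k+1.$$
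Note that $n>2K$. Vertex indices are read mod $n$. The definitions in this
section come from \cite{BIRD}, which we cite by its arXiv numbering.

\medskip\noindent
{\bf The Maps:\/} For an $n$-gon $P$ in the real projective plane, write
$P_{a,b}$ for the line through $P_a$ and $P_b$. The polygon
$Q=\Delta_k(P)$ has vertices
$$Q_j=P_{j,j+K}\cap P_{j-k,j+1}.$$
We set $P^{\ell}=\Delta_k^{\ell}(P)$.

\medskip\noindent
{\bf The Birds:\/} An $n$-gon is $k$-{\it nice\/} if it lies, together
with its edges, in some affine patch, and if for each $i$ the lines
\begin{equation}
\label{four}
P_{i,i-k},\hskip 10pt P_{i,i-K},\hskip 10pt P_{i,i+K},\hskip 10pt P_{i,i+k}
\end{equation}
are distinct. This is an open condition. The space $B_{k,n}$ of
$k$-{\it birds\/} is the path component of the regular $n$-gon among the
$k$-nice $n$-gons. It is projectively invariant and contains the convex
$n$-gons.

\medskip\noindent
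{\bf The Energy:\/} If $a,b,c,d$ are the slopes of the lines in
Equation \ref{four}, form the cross ratio
$(a-b)(c-d)/((a-c)(b-d))$. The {\it energy\/} $\chi_k(P)$ is the product
of these $n$ cross ratios. On birds it takes values in $(0,1)$; see
Lemma \ref{energy}.

\medskip\noindent
{\bf Known Results:\/} We use the following results from \cite{BIRD}.
Here $P$ is a bird and $\widehat P$ is the closed disk it bounds. A polygon
is {\it strictly star-shaped\/} about an interior point if it meets every
ray from that point exactly once.
\begin{itemize}
\item[(S1)] (Theorem 1.1, the main theorem.) $P$ is strictly star-shaped,
$\Delta_k(P)$ lies in the interior of $\widehat P$, and
$\Delta_k(B_{k,n})=B_{k,n}$.
\item[(S2)] (Theorem 1.2.) $\chi_k\circ\Delta_k=\chi_k$.
\item[(S3)] (Theorem 1.3.) The intersection of the disks
$\widehat P^{\ell}$, for $\ell\in\Z$, is a point. Their union is an
affine plane.
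\item[(S4)] (Theorem 3.1.) Let $P\subset\R^2$ run counter-clockwise. Its
{\it soul\/} is the intersection of the closed half-planes to the left of
the diagonals directed from $P_j$ to $P_{j+K}$. The soul has non-empty
interior and lies in the interior of $\widehat P$, and $P$ is strictly
star-shaped about each of its points.
\end{itemize}
The point in (S3) is the {\it collapse point\/}. We call the line
complementary to the affine plane in (S3) the {\it horizon\/}.

\subsection{The Main Result}

For $\epsilon\in(0,1)$ define
$$B_{k,n}(\epsilon)=\{P\in B_{k,n}\ |\ \chi_k(P)\geq\epsilon\}.$$
These sets are $\Delta_k$-invariant and they exhaust $B_{k,n}$. Our main
result strengthens each of the three statements in (S1).

\begin{theorem}
\label{main}
Let $k\geq 2$ and $n>3k$ and $\epsilon\in(0,1)$.
\begin{enumerate}
\item There is some $r=r(k,n,\epsilon)>0$ such that each
$P\in B_{k,n}(\epsilon)$ has a projective image which lies in the unit
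disk and is strictly star-shaped about every point of the concentric disk
of radius $r$.
\item If $P\in B_{k,n}(\epsilon)$, then $\Delta_k(P)$ has diameter at most
$\frac12\log(1/\epsilon)$ in the Hilbert metric of the convex hull of $P$.
If $P\subset\R^2$, the Euclidean diameters satisfy
$${\rm diam}(P^{\ell})\leq
\bigg(\frac{1-\epsilon^{1/4}}{1+\epsilon^{1/4}}\bigg)^{\ell}\,
{\rm diam}(P),\hskip 20pt \ell\geq 0.$$
\item $B_{k,n}(\epsilon)$ is compact modulo projective transformations.
In particular, every two-sided orbit is pre-compact in
$B_{k,n}/PGL_3(\R)$.
\end{enumerate}
\end{theorem}

Statement 3 is the hard part. It gives Conjecture 8.2 of \cite{BIRD}.

\begin{corollary}
\label{affine}
Let $P\subset\R^2$ be a bird. Every subsequence of
$\{P^{\ell}\}_{\ell\geq 0}$ has a further subsequence which, after
normalization by affine transformations, converges to a bird in $\R^2$.
\end{corollary}

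\subsection{The Collapse Point}
\label{introcollapse}

Lift the vertices of a bird $P$ to an $n$-periodic sequence of column
vectors $V_j\in\R^3$. For each $j$ mod $n$ there is a nontrivial relation,
unique up to scale, of the form
\begin{equation}
\label{rel}
\alpha_jV_j+\gamma_jV_{j+K}=\beta_jV_{j+1}+\delta_jV_{j-k}.
\end{equation}
The transposed system of equations is
\begin{equation}
\label{adj}
\beta_jU_j+\delta_{j+K}U_{j+K}=\alpha_{j+1}U_{j+1}+\gamma_{j-k}U_{j-k}.
\end{equation}
We will see that its $n$-periodic scalar solutions form a space of
dimension exactly $3$. Use a basis of this space as the coordinates of a
sequence of column vectors $U_j\in\R^3$. Define the $3\times 3$ matrices
\begin{equation}
\label{TN}
T=\sum_{j=1}^n(\delta_jV_{j-k}+\gamma_jV_{j+K})U_j^{\top},\hskip 20pt
N=\sum_{j=1}^n(\alpha_jV_j+\gamma_jV_{j+K})U_j^{\top},
\end{equation}
\begin{equation}
\label{G}
\Phi=\frac{KT-N}{n},\hskip 30pt G_P=T\Phi^{-1}.
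\end{equation}

\begin{theorem}
\label{formula}
Let $k\geq 2$ and $n>3k$.
\begin{enumerate}
\item $G_P$ is defined for every $P\in B_{k,n}$ and does not depend on the
choices. Its entries are rational functions, over $\Q$, of the vertices.
\item $G_{\Delta_k(P)}=G_P$.
\item Counting multiplicity, $G_P$ has exactly one eigenvalue in
$(2,\infty)$. Its right eigenvector represents the collapse point of $P$,
and its left eigenvector represents the horizon.
\end{enumerate}
\end{theorem}

The eigenline of a simple eigenvalue varies analytically, and it is defined
over the field generated by the eigenvalue and the matrix entries. So we
get a positive answer to Question 9.5 of \cite{BIRD}.

\begin{corollary}
The collapse point is a real analytic and algebraic function on $B_{k,n}$.
If the vertices of a bird $P\subset\R^2$ have coordinates in a field $F$,
then its collapse point has coordinates in an extension of $F$ of degree
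at most $3$.
\end{corollary}

\noindent
{\bf Remark:\/} When $n=3k+1$ or $n=3k+2$, a relabeling turns $\Delta_k$
into the pentagram map or its inverse. Schwartz conjectured in
\cite[\S 9.2]{BIRD} that Glick's own matrix then fixes the collapse point.
These two cases fall within the scope of Stiegler's theorem \cite{STI},
and we do not claim algebraicity as new there. For general $n$ we know of
no scaling symmetry for $\Delta_k$ on twisted {\it planar\/} polygons.
Equation \ref{rel} is a recurrence of order $2k+1$, and rescaling its
coefficients leads naturally to polygons in dimension $2k$. Our proof does
not need such a symmetry. It also covers every bird, generic or not, and
says which eigenvector to take.

\subsection{Paper Organization}

\begin{itemize}
\item In \S 2 we describe the angles and lengths in a bird.
\item In \S 3 we prove Statement 2 of Theorem \ref{main}.
\item In \S 4 we prove Statements 1 and 3, and Corollary \ref{affine}.
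\item In \S 5 we use Statement 3 to show that the vectors $U_j$ describe
a second bird, which we call the mate.
\item In \S 6 we use the mate to prove Theorem \ref{formula}.
\end{itemize}

\section{The Anatomy of the Bird}

\subsection{The Diagonals}

The facts in this section are essentially in \cite[\S\S 3--5]{BIRD}. We
derive them in the form we need.

A counter-clockwise bird in $\R^2$ can be joined to the counter-clockwise
regular $n$-gon by a path of birds in $\R^2$. To see this, take any path of
birds and lift it continuously to a path of closed polygons in $\R^3$. The
linear functionals which are positive on a given lift form a non-empty
open convex set, so we can choose an affine patch continuously along the
path. The orientation cannot change, because birds are embedded. When we
argue {\it by homotopy\/} we refer to such a path. For instance, by
homotopy $\Delta_k(P)$ is counter-clockwise when $P$ is.

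Say that $P$ is in {\it standard position\/} if it is counter-clockwise
and its horizon is the line at infinity. Then all the $P^{\ell}$ are
counter-clockwise birds in $\R^2$. For the rest of the chapter $P$ is in
standard position and $Q=\Delta_k(P)$. A superscript $\ell$ on any quantity
means that we compute it for $P^{\ell}$.

\begin{lemma}
\label{quad}
The points $P_{j-k},P_j,P_{j+1},P_{j+K}$ form a strictly convex
quadrilateral whose diagonals cross at $Q_j$. The points
$P_j,Q_j,Q_{j+k},P_{j+K}$ are distinct and lie on a line in this order.
\end{lemma}

\startproof
If $a$ precedes $b$ in the list $(i+k,\ i+K,\ i-K,\ i-k)$, then
\begin{equation}
\label{signs}
\det(P_a-P_i,P_b-P_i)>0.
\end{equation}
Indeed, this holds for the regular $n$-gon, and niceness keeps the
determinant from vanishing. Taking $i=j-k,\,j,\,j+1,\,j+K$, we see that all
four triangles in our quadrilateral are positively oriented. This gives the
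first claim, and puts $Q_j$ and $Q_{j+k}$ in the open segment from $P_j$ to
$P_{j+K}$. These two points are distinct because $Q$ is a bird. By
homotopy their order is the same as in the regular case.
\endproof

Let $H^{\ell}$ be the convex hull of $P^{\ell}$. By Lemma \ref{quad},
$H^{\ell+1}$ lies in the interior of $H^{\ell}$. Define the vectors
$$c_j=P_{j+k}-P_j,\hskip 30pt d_j=P_{j+K}-P_j$$
and the lengths
$$p_j=|Q_j-P_j|,\hskip 20pt q_j=|Q_{j+k}-Q_j|,\hskip 20pt
r_j=|P_{j+K}-Q_{j+k}|.$$
Thus $|d_j|=p_j+q_j+r_j$. The vector $c_j^{\ell}$ is a positive multiple of
$d_j^{\ell-1}$, and its length is $q_j^{\ell-1}$.

\begin{lemma}
\label{turn}
One can choose arguments $\eta_j$ of $c_j$ and $\theta_j$ of $d_j$, for
$j\in\Z$, so that the sequence $s_{2j}=\eta_j$, $s_{2j+1}=\theta_j$
satisfies
$$s_i<s_{i+1},\hskip 20pt s_{i+M+1}<s_i+\pi,\hskip 20pt s_{i+2n}=s_i+2\pi.$$
One can also arrange that $\eta_j^{\ell}=\theta_j^{\ell-1}$ for all
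$j$ and $\ell$.
\end{lemma}

\startproof
Equation \ref{signs} shows that $\det(c_j,d_j)$ and $\det(d_j,c_{j+1})$ and
$\det(d_j,d_{j+K})$ are positive. Choose the arguments so that
$s_{i+1}-s_i\in(0,\pi)$. By homotopy, $s_{i+2n}=s_i+2\pi$ and
$\theta_{j+K}<\theta_j+\pi$. The sequences $\eta^{\ell}$ and
$\theta^{\ell-1}$ are increasing lifts of the same directions, and both
gain $2\pi$ per period, so we may take them equal. This gives the remaining
inequality $\eta_{j+K}<\eta_j+\pi$.
\endproof

\subsection{The View from the Collapse Point}

Let $o$ be the collapse point of $P$.

\begin{lemma}
\label{polar}
The point $o$ lies strictly to the left of all the directed $k$-diagonals
and $K$-diagonals of each $P^{\ell}$. One can choose arguments
$\phi_j^{\ell}$ of $P_j^{\ell}-o$ so that
$$\phi_j^{\ell}<\phi_j^{\ell+1}<\phi_{j+1}^{\ell},\hskip 20pt
\phi_{j+K}^{\ell}<\phi_j^{\ell}+\pi,\hskip 20pt
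\phi_{j+n}^{\ell}=\phi_j^{\ell}+2\pi.$$
\end{lemma}

\startproof
Let $x$ be in the soul of $Q$. By (S4), the polar angles of the vertices of
$Q$ about $x$ increase strictly and gain $2\pi$ per period. Any $K$
consecutive edges subtend at most $\pi$, so any $k$ consecutive edges
subtend less than $\pi$. Hence $x$ is strictly to the left of the
$k$-diagonals of $Q$, and so of the $K$-diagonals of $P$. Therefore the
souls of the $P^{\ell}$ are nested. They are compact and non-empty, so by
(S3) they all contain $o$. Taking $x=o$ at every level gives all the claims
except the interlacing.

By Lemma \ref{quad}, the argument of $Q_j-o$ lies, mod $2\pi$, in both
$(\phi_j,\phi_{j+K})$ and $(\phi_{j-k},\phi_{j+1})$. The union of these
intervals is shorter than $2\pi$, so the argument lies in
$(\phi_j,\phi_{j+1})$.
\endproof

The next result is our substitute for convexity. We use it in \S 6.

\begin{lemma}
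\label{left}
If $j+k<i<j+n$, then $P_i$ lies strictly to the left of the line directed
from $P_j$ to $P_{j+k}$.
\end{lemma}

\startproof
Let $h(x)=\det(c_j,x-P_j)$. Then $h(o)>0$, and $h$ vanishes at $P_{j+k}$
and $P_{j+n}$. Define $a$ by $\theta_a<\eta_j+\pi\leq\theta_{a+1}$.
Lemma \ref{turn} gives $j+k\leq a<j+n-K$.

By Lemma \ref{quad}, the edge $P_{i+1}-P_i$ is a positive combination of
$d_{i-k}$ and $d_i$. So $h$ strictly increases along this edge when
$j+k\leq i\leq a$, and strictly decreases along it when $a+K\leq i<j+n$.
This proves the lemma except when $a+1<i<a+K$.

For these indices, Lemma \ref{polar} shows that $P_i-o$ is a positive
combination of $P_{a+1}-o$ and $P_{a+K}-o$. So it suffices to show that
$h(P_{a+1})$ and $h(P_{a+K})$ both exceed $h(o)$.

Suppose that $\eta_j+\pi\leq\eta_{a+1}$. Then $h(P_{a+K})\leq h(P_{a+1})$,
and $-c_j$ is a non-negative combination of $d_a$ and $c_{a+1}$. The two
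corresponding diagonals pass through $P_{a+K}$ and have $o$ on their left.
Hence $\det(-c_j,o-P_{a+K})>0$, which says that $h(o)<h(P_{a+K})$.

Suppose that $\eta_j+\pi>\eta_{a+1}$. Then $h(P_{a+1})\leq h(P_{a+K})$, and
$-c_j$ is a non-negative combination of $c_{a+1}$ and $d_{a+1}$. These
diagonals pass through $P_{a+1}$, and we get $h(o)<h(P_{a+1})$ in the same
way.
\endproof

\subsection{Three Formulas for the Energy}

Define $g_i=s_{i+1}-s_i$ and $w_i=s_{i+M}-s_i$. These lie in $(0,\pi)$.
Define
$$y_i=\frac{\sin g_i\,\sin g_{i+M}}{\sin w_i\,\sin w_{i+1}},\hskip 30pt
x_j=\frac{p_jr_j}{(p_j+q_j)(q_j+r_j)}.$$

\begin{lemma}
\label{energy}
All the $y_i$ and $x_j$ lie in $(0,1)$, and
$$\chi_k(P)=\prod_{j=1}^n y_{2j+1}=\prod_{j=1}^n y_{2j}=\prod_{j=1}^n x_j.$$
In particular $y_i\geq\chi_k(P)$ for all $i$.
\end{lemma}

\startproof
Clearly $x_j\in(0,1)$. The identity
$$\sin w_i\sin w_{i+1}=\sin g_i\sin g_{i+M}
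+\sin(s_{i+M}-s_{i+1})\sin(s_{i+M+1}-s_i)$$
shows that $y_i\in(0,1)$. With $h=2i-M$, the lines in Equation \ref{four}
have arguments $s_{h+1},s_h,s_{h+M+1},s_{h+M}$, so their cross ratio is
$y_h$. This gives the first formula. Since $M$ is odd, the first two
products both equal $\prod_{i=1}^{2n}(\sin g_i/\sin w_i)$.

The Law of Sines, in the triangles $(P_j,P_{j+k},Q_{j+k})$ and
$(Q_{j+k},P_{j+K},P_{j+M})$, gives
\begin{equation}
\label{sine1}
\frac{p_{j+k}}{\sin g_{2j}}=\frac{p_j+q_j}{\sin w_{2j}}
=\frac{|c_j|}{\sin(\theta_{j+k}-\theta_j)},
\end{equation}
\begin{equation}
\label{sine2}
\frac{r_j}{\sin g_{2j+M}}=\frac{q_{j+k}+r_{j+k}}{\sin w_{2j+1}}
=\frac{|c_{j+K}|}{\sin(\theta_{j+k}-\theta_j)}.
\end{equation}
Hence $y_{2j}=p_{j+k}r_j/((p_j+q_j)(q_{j+k}+r_{j+k}))$. Now take the
product over $j$.
\endproof

\section{The Shrinking of Birds}

\subsection{Goal of the Chapter}

Here we prove Statement 2 of Theorem \ref{main}. Reading the energy as a
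perimeter in the Hilbert metric is the idea of \cite{SCH1} for $k=1$. The
extra point for $k\geq 2$ is that the relevant segments may form several
closed loops.

Let $H$ be a compact convex planar set, with distinct interior points $b$
and $c$. These points cut the chord of $H$ through them into consecutive
pieces of lengths $p,q,r$. Their {\it Hilbert distance\/} is
$$d_H(b,c)=\log\frac{(p+q)(q+r)}{pr}.$$
This is a projectively invariant metric. Its balls are convex, so a set and
its convex hull have the same diameter.

\subsection{The Proof}

Put $P\in B_{k,n}(\epsilon)$ in standard position and let $H=H^0$. The chord
of $H$ through $Q_j$ and $Q_{j+k}$ contains $P_j$ and $P_{j+K}$. Hence
$d_H(Q_j,Q_{j+k})\leq\log(1/x_j)$. By Lemma \ref{energy},
$$\sum_{j=1}^n d_H(Q_j,Q_{j+k})\leq\log(1/\epsilon).$$
The $k$-diagonals of $Q$ form $\gcd(k,n)$ closed loops. The convex hull of a
loop of Hilbert length $L$ has Hilbert diameter at most $L/2$. By
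Lemma \ref{polar} each loop winds around $o$, so its convex hull contains
$o$. Two vertices of $Q$ on different loops, of lengths $L$ and $L'$, are
therefore within $(L+L')/2$ of each other. In all cases, $H^1$ has Hilbert
diameter at most $\frac12\log(1/\epsilon)$.

Now let $P$ lie in $\R^2$ in any position. Choose $b,c\in H^1$ realizing the
Euclidean diameter of $Q$. Let $p,q,r$ be as above and set $z=q/(p+q+r)$.
For fixed $q$ and $p+r$, the Hilbert distance is smallest when $p=r$. So
$$2\log\frac{1+z}{1-z}\leq d_H(b,c)\leq\frac12\log(1/\epsilon).$$
This gives
$$\frac{{\rm diam}(Q)}{{\rm diam}(P)}\leq z\leq
\frac{1-\epsilon^{1/4}}{1+\epsilon^{1/4}}.$$
By (S1) and (S2) we can iterate. This proves Statement 2.

\section{The Caging of Birds}

\subsection{Goal of the Chapter}

Our goal is the following result, which is Statement 3 of
Theorem \ref{main}.

\begin{theorem}
\label{cage}
Every sequence in $B_{k,n}(\epsilon)$ has a subsequence which, after
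normalization by projective transformations, converges in $\R^2$ to a bird.
\end{theorem}

The limit has energy at least $\epsilon$ by continuity. The plan is to
normalize the directions of the diagonals rather than the vertices. We
first show that the directions stay apart, and then we recover the lengths
from the Law of Sines.

\subsection{The Gap Lemma}

For a sequence $\{g_i\}$ write $g[a,b]=g_a+\cdots+g_b$.

\begin{lemma}[Gap]
Let $\{g_i\}$ be a non-negative $2n$-periodic sequence with
$g[1,2n]=2\pi$. Suppose that for all $i$
\begin{enumerate}
\item $g[i,i+M]\leq\pi$;
\item $\sin g_i\,\sin g_{i+M}\geq
\epsilon\,\sin g[i,i+M-1]\,\sin g[i+1,i+M]$.
\end{enumerate}
Suppose also that $g[0,1]>0$ and $g[2,3]>0$ and $g[0,3]<\pi$.
Then every $g_i$ is positive.
\end{lemma}

\startproof
Condition 1, together with Condition 2 at the indices $i$ and $i-M$, gives
two rules.
\begin{itemize}
\item[(a)] If $g_i=0$ and $g[i+1,i+M-1]>0$, then $g[i+1,i+M]=\pi$.
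\item[(b)] If $g_i=0$ and $g[i-M+1,i-1]>0$, then $g[i-M,i-1]=\pi$.
\end{itemize}
Call an integer interval $[a,b]$ a {\it block\/} if $g_a,g_b>0$ and $b-a<M$
and $g[a,b]=\pi$. By Condition 1, for any block,
\begin{equation}
\label{zeros}
g\ \mbox{vanishes on}\ [b-M,a-1]\ \mbox{and on}\ [b+1,a+M].
\end{equation}
By Rule (a), a block starts at $a$ whenever $g_{a-1}=0<g_a$. Call a block
{\it long\/} if $b\geq a+2$.

Suppose that $[a,b]$ is a long block. Then $g[a+2,a+M]\geq g_b>0$, while
$g[a+1,a+M]=\pi-g_a<\pi$. By Rule (b), $g_{a'}>0$ for $a'=a+M+1$. Since
$g_{a'-1}=0$, there is a block $[a',b']$. Equation \ref{zeros} for this
block, together with $g_b>0$, gives $b<b'-M$. Hence
$b'\geq b+M+1\geq a'+2$, and the new block is also long. Continuing, we
find that $g[a,a+t(M+1)-1]=t\pi$ for all $t\geq 1$. The average of the
$g_i$ is $\pi/n$, so $n=M+1=2K$. This contradicts $n>2K$. So there are no
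long blocks.

Now suppose that some $g_i$ vanishes. Each maximal run of positive terms
starts a block. By Equation \ref{zeros} and the previous paragraph, the run
equals the block, has at most $2$ terms, and is followed by at least
$M-1\geq 4$ zeros. So $[0,3]$ meets only one run. Since $g[0,1]$ and
$g[2,3]$ are positive, this run is $[1,2]$. But then $g[0,3]=\pi$, contrary
to assumption.
\endproof

\subsection{The Angles}

Take a sequence in $B_{k,n}(\epsilon)$. We write $P$ for its general
member, and all limits are taken along the sequence. Put $P$ in standard
position. Since $\eta_0<\eta_1<\eta_2<\eta_0+\pi$, an
orientation-preserving affine map arranges that
$$(\eta_0,\eta_1,\eta_2)=(0,\pi/3,2\pi/3),\hskip 20pt P_0=(0,0),
\hskip 20pt |c_0|=1.$$
By a diagonal argument we pass to a subsequence along which every
$s_i^{\ell}$ with $\ell\geq 0$ converges. We denote limits with a bar.

\begin{lemma}
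\label{apart}
$\bar g_i^{\ell}>0$ for all $i$ and all $\ell\geq 0$.
\end{lemma}

\startproof
Each sequence $\bar g^{\ell}$ satisfies Conditions 1 and 2 of the Gap
Lemma, by Lemma \ref{turn}, Lemma \ref{energy} and (S2). The remaining
hypothesis says that
$$\bar\eta_0^{\ell}<\bar\eta_1^{\ell}<\bar\eta_2^{\ell}
<\bar\eta_0^{\ell}+\pi.$$
We have arranged this for $\ell=0$. If it holds for $\ell$, then the Gap
Lemma makes $\bar s^{\ell}$ strictly increasing. As $K\geq 3$, we get
$\bar\theta_0^{\ell}<\bar\theta_1^{\ell}<\bar\theta_2^{\ell}
<\bar\theta_K^{\ell}\leq\bar\theta_0^{\ell}+\pi$.
This is the hypothesis for $\ell+1$.
\endproof

Consequently $\bar s_{i+m}^{\ell}-\bar s_i^{\ell}\in(0,\pi)$ for
$1\leq m\leq M$. So, at each level $\ell\geq 0$, all the sines in
Equations \ref{sine1} and \ref{sine2} have positive limits. We do not yet
know this about the sine of
$$\omega_j^{\ell}=\theta_{j+K}^{\ell}-\theta_j^{\ell}.$$
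The case $\bar\omega_j^{\ell}=\pi$ is what \cite{BIRD} calls folded
diagonals. We will rule it out using the lengths.

\subsection{The Lengths}

For positive quantities, write $A\asymp B$ if $A/B$ and $B/A$ stay bounded
along our sequence. The bounds may depend on the indices.

\begin{lemma}
\label{lengths}
For all $j$ and all $\ell\geq 0$,
$$p_j^{\ell}\asymp q_j^{\ell-1}\asymp q_{j+k}^{\ell-1},\hskip 30pt
|d_j^{\ell}|\asymp q_j^{\ell-1}+q_{j+1}^{\ell-1}.$$
\end{lemma}

\startproof
Equation \ref{sine1} gives
$p_{j+k}^{\ell}\asymp p_j^{\ell}+q_j^{\ell}\asymp q_j^{\ell-1}$. So the $n$
ratios $p_j^{\ell}/p_{j+k}^{\ell}$ are bounded above. Their product is $1$,
so $p_j^{\ell}\asymp p_{j+k}^{\ell}$. This proves the first claim.
Equation \ref{sine2} now gives
$r_j^{\ell}\asymp q_{j+K}^{\ell-1}\asymp q_{j+1}^{\ell-1}$. Adding the
estimates for $p_j^{\ell}+q_j^{\ell}$ and $r_j^{\ell}$ proves the second
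claim.
\endproof

\begin{lemma}
\label{nofold}
For all $j$ and all $\ell\geq 0$ we have $\bar\omega_j^{\ell}<\pi$ and
$q_{j+1}^{\ell-1}\asymp q_j^{\ell}+q_{j+1}^{\ell}$.
\end{lemma}

\startproof
Consider the equation $Q_{j+K}-Q_j=(P_{j+K}-Q_j)+(Q_{j+K}-P_{j+K})$ at
level $\ell$. Taking components perpendicular to $d_j^{\ell}$ gives
$$|d_j^{\ell+1}|\,\sin g_{2j}^{\ell+1}=p_{j+K}^{\ell}\,\sin\omega_j^{\ell}.$$
By Lemmas \ref{apart} and \ref{lengths},
\begin{equation}
\label{fold}
\sin\omega_j^{\ell}\asymp\frac{q_j^{\ell}+q_{j+1}^{\ell}}{q_{j+1}^{\ell-1}}.
\end{equation}
Replacing $j$ by $j+k$ changes the right side by a bounded factor. All the
$\bar\omega_j^{\ell}$ lie in $(0,\pi]$. So if $\bar\omega_j^{\ell}=\pi$,
then also $\bar\omega_{j+2k}^{\ell}=\pi$. Since $2k>K$, this gives
$$\bar\theta_{j+3k+1}^{\ell}-\bar\theta_j^{\ell}=
\bar\omega_j^{\ell}+(\bar\theta_{j+2k}^{\ell}-\bar\theta_{j+K}^{\ell})
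+\bar\omega_{j+2k}^{\ell}>2\pi.$$
That is impossible because $3k+1\leq n$. Hence $\bar\omega_j^{\ell}<\pi$,
and Equation \ref{fold} gives the second claim.
\endproof

\noindent
{\bf Proof of Theorem \ref{cage}:\/}
Applying Lemma \ref{nofold} at the levels $0,\dots,n-1$, we get
$$|c_j|=q_j^{-1}\asymp\sum_{i=1}^n q_i^{n-1}.$$
(The superscripts are levels.) The right side does not depend on $j$, and
$|c_0|=1$. So $|c_j|\asymp 1$ for all $j$, and then $|d_j|\asymp 1$ by
Lemma \ref{lengths}. The edges $P_{j+1}-P_j=d_j-c_{j+1}$ are bounded, so on
a subsequence $P$ converges to a polygon $\bar P\subset\R^2$.

The $k$-diagonals and $K$-diagonals of $\bar P$ have positive length. With
$h=2i-M$, the four which meet at $\bar P_i$ have arguments
$$\bar s_h<\bar s_{h+1}<\bar s_{h+M}<\bar s_{h+M+1}
=\bar s_h+\bar\omega_{i-K}<\bar s_h+\pi.$$
Hence $\bar P$ is $k$-nice. A small ball about $\bar P$ consists of
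$k$-nice polygons and contains a bird. So $\bar P$ is a bird.
\endproof

\subsection{Two Consequences}

{\bf Proof of Statement 1 of Theorem \ref{main}:\/}
If no $r$ works, choose a counter-example for each $r=1,1/2,1/3,\dots$. By
Theorem \ref{cage} we may assume that these converge in $\R^2$ to a
counter-clockwise bird $\bar P$. By (S4) we may translate and scale so that
$\bar P$ lies in the open unit disk and a closed disk about the origin lies
in the interior of its soul. This disk lies in the souls of all nearby
birds, and (S4) gives a contradiction.
\endproof

\noindent
{\bf Proof of Corollary \ref{affine}:\/}
Let $\ell$ run through the given subsequence. After passing to a further
subsequence, there are projective transformations $A_{\ell}$ such that
$A_{\ell}(P^{\ell-1})$ converges to a bird $\bar P$. Then
$A_{\ell}(P^{\ell})\to\Delta_k(\bar P)$. Let $\Lambda_{\ell}$ be the image
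under $A_{\ell}$ of the line at infinity. We may assume that
$\Lambda_{\ell}\to\Lambda$. Since $\Lambda_{\ell}$ misses
$A_{\ell}(H^{\ell-1})$, the line $\Lambda$ misses the interior of the convex
hull of $\bar P$. Hence it misses $\Delta_k(\bar P)$.

Choose a convergent sequence $C_{\ell}\to C$ of projective transformations
such that $C_{\ell}$ sends $\Lambda_{\ell}$ to the line at infinity. Then
$C_{\ell}A_{\ell}$ is affine, and $C_{\ell}A_{\ell}(P^{\ell})$ converges to
the bird $C(\Delta_k(\bar P))\subset\R^2$.
\endproof

\section{The Mate of the Bird}

\subsection{Goal of the Chapter}

We now pass to difference operators, following the approach to $\Delta_k$
in \cite{IK} and \cite[\S 9.1]{BIRD}. All sequences in this chapter are
$n$-periodic. An operator on real sequences is {\it admissible\/} if it has
the form
$$(Df)_j=\alpha_jf_j+\gamma_jf_{j+K}-\beta_jf_{j+1}-\delta_jf_{j-k},
\hskip 20pt \alpha_j,\beta_j,\gamma_j,\delta_j>0.$$
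A {\it frame\/} for $D$ is a sequence $V_j\in\R^3$ which spans $\R^3$ and
satisfies $DV=0$. Equivalently, it is a linearly independent triple in
$\ker D$. It is a {\it bird frame\/} if the $V_j$ represent the vertices of
a bird. This is an open condition on $V$.

Equation \ref{adj} says that $D^*U=0$, where
$$(D^*u)_j=\beta_ju_j+\delta_{j+K}u_{j+K}
-\alpha_{j+1}u_{j+1}-\gamma_{j-k}u_{j-k}.$$
The operator $D^*$ is again admissible. It has the same rank as $D$, because
$(D^*u)_j=-(D^{\top}u)_{j+1}$.

\begin{theorem}
\label{mate}
Suppose that an admissible operator $D$ has a bird frame. Then $\ker D$ and
$\ker D^*$ have dimension $3$, and every frame for $D^*$ is a bird frame.
\end{theorem}

We call the resulting bird, which is defined up to projective
transformations, the {\it mate\/} of the original one.

\subsection{The Proof}

Let $P\subset\R^2$ be a bird. By Lemma \ref{quad}, the vectors $(P_j,1)$
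form a frame for the admissible operator $D_P$ with coefficients
$$\alpha_j^P=\frac{q_j+r_j}{|d_j|},\hskip 12pt
\gamma_j^P=\frac{p_j}{|d_j|},\hskip 12pt
\beta_{j+k}^P=\frac{p_j+q_j}{|d_j|},\hskip 12pt
\delta_{j+k}^P=\frac{r_j}{|d_j|}.$$
Suppose that $V_j=\lambda_j(P_j,1)$ is a bird frame for another admissible
operator $D$. The four points in Equation \ref{rel} are in general position,
so the relation is unique up to scale. Therefore
\begin{equation}
\label{gauge}
\frac{\lambda_{j+1}}{\lambda_j}=
\frac{\alpha_j\beta_j^P}{\beta_j\alpha_j^P}>0,\hskip 30pt
\frac{\gamma_j\delta_{j+k}}{\alpha_j\beta_{j+k}}=x_j<1,
\end{equation}
and $D$ comes from $D_P$ by scaling rows and columns by positive numbers.
The cross ratios $x_j$ are projectively invariant, so Lemma \ref{energy}
gives
\begin{equation}
\label{energyD}
\chi_k(P)=\prod_{j=1}^n\frac{\gamma_j\delta_j}{\alpha_j\beta_j}.
\end{equation}

\begin{lemma}
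\label{closed}
Let $V(\nu)$ be a bird frame for $D(\nu)$, for $\nu=1,2,\dots$. Suppose that
these admissible operators converge to an admissible $D$, and that $V(\nu)$
converges to a frame $V$ for $D$. Then $V$ is a bird frame.
\end{lemma}

\startproof
By Equation \ref{energyD}, the energies are bounded away from $0$. By
Theorem \ref{cage} we can pass to a subsequence and find
$A(\nu)\in GL_3(\R)$ with
$$A(\nu)V_j(\nu)=\lambda_j(\nu)\,(P_j(\nu),1),$$
where the birds $P(\nu)$ converge in $\R^2$ to a bird $\bar P$. Scale
$A(\nu)$ so that $\lambda_0(\nu)=1$. By Equation \ref{gauge}, each
$\lambda_j(\nu)$ has a positive limit $\lambda_j$. Since the $V_j$ span
$\R^3$, the matrices $A(\nu)$ converge to a matrix $A$ with
$AV_j=\lambda_j(\bar P_j,1)$. These image vectors also span, so $A$ is
invertible. Thus $V$ represents a projective image of $\bar P$.
\endproof

\noindent
{\bf Proof of Theorem \ref{mate}:\/}
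Suppose that $\dim\ker D\geq 4$. Then the space of frames for $D$ is
connected. The bird frames form a non-empty open subset, which is closed by
Lemma \ref{closed}. So every frame is a bird frame. On the other hand, some
nonzero $f\in\ker D$ vanishes at the three indices $0,1,K$. For a frame
having $f$ as a coordinate, $V_0,V_1,V_K$ are dependent. This contradicts
Lemma \ref{quad}. So both kernels have dimension $3$.

Scaling the rows and columns of $D$ only rescales the vectors in a frame for
$D^*$. So for the last claim we may take $D=D_P$. Join the regular $n$-gon
to $P$ by a path $P(t)$ of birds in $\R^2$. The operators $D_{P(t)}^*$ have
constant rank, so they have frames $U(t)$ which vary continuously. For the
regular $n$-gon the coefficients do not depend on $j$, and $\alpha=\beta$
and $\gamma=\delta$. Hence $D_{P(0)}^*=D_{P(0)}$, and $U(0)$ represents a
projective image of the regular $n$-gon. The set of $t$ for which $U(t)$ is
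a bird frame is open, and it is closed by Lemma \ref{closed}. So $U(1)$ is a
bird frame. Every other frame for $D^*$ is a linear image of this one.
\endproof

\section{The Collapse Point}

In this chapter we prove Theorem \ref{formula}. First we show that $T$ and
$\Phi$ are conserved when the bird moves inward and its mate moves outward.
Then we use this freedom to write them as sums whose terms have known
signs. The idea of pairing the kernel of an operator with the kernel of its
transpose, edge by edge, is borrowed from the dimer model \cite{KLRR}. We
do not need any results from that theory.

\subsection{Moving the Pair}

Let $V$ be a bird frame for an admissible $D$, representing $P$, and let $U$
be a frame for $D^*$. Using Equations \ref{rel} and \ref{adj}, define
\begin{align*}
V'_j&=\alpha_jV_j+\gamma_jV_{j+K}=\beta_jV_{j+1}+\delta_jV_{j-k},\\
U'_j&=\beta_jU_j-\gamma_{j-k}U_{j-k}=\alpha_{j+1}U_{j+1}-\delta_{j+K}U_{j+K}.
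\end{align*}
The vectors $V'_j$ represent $\Delta_k(P)$. By Equation \ref{gauge}, the
numbers $\rho_j=\alpha_j\beta_{j+k}-\gamma_j\delta_{j+k}$ are positive. Let
$D'$ be the admissible operator with coefficients
$$\alpha'_j=\frac{\alpha_{j-k}}{\rho_{j-k}},\hskip 15pt
\beta'_j=\frac{\beta_{j+K}}{\rho_{j+1}},\hskip 15pt
\gamma'_j=\frac{\gamma_{j+1}}{\rho_{j+1}},\hskip 15pt
\delta'_j=\frac{\delta_j}{\rho_{j-k}}.$$
The passage from $D$ to $D'$ is a form of the refactorization in \cite{IK}.

\begin{lemma}
$V'$ is a frame for $D'$ and $U'$ is a frame for $(D')^*$. Moreover,
\begin{equation}
\label{back}
U_{j+1}=\beta'_jU'_j+\delta'_{j+K}U'_{j+K}
=\alpha'_{j+1}U'_{j+1}+\gamma'_{j-k}U'_{j-k}.
\end{equation}
\end{lemma}

\startproof
The definitions express $V'_j,V'_{j+k}$ in terms of $V_j,V_{j+K}$. Solving,
we get
\begin{equation}
\label{solveV}
\rho_jV_j=\beta_{j+k}V'_j-\gamma_jV'_{j+k},\hskip 20pt
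\rho_jV_{j+K}=\alpha_jV'_{j+k}-\delta_{j+k}V'_j.
\end{equation}
Replace $j$ by $j+1$ in the first equation and by $j-k$ in the second. This
gives
$V_{j+1}=\beta'_jV'_{j+1}-\gamma'_jV'_{j+K}=\alpha'_jV'_j-\delta'_jV'_{j-k}$,
so $D'V'=0$. Likewise, the definitions give
\begin{equation}
\label{pairU}
U'_{j-1}=\alpha_jU_j-\delta_{j+k}U_{j+k},\hskip 20pt
U'_{j+k}=\beta_{j+k}U_{j+k}-\gamma_jU_j.
\end{equation}
Hence $\rho_jU_j=\beta_{j+k}U'_{j-1}+\delta_{j+k}U'_{j+k}$ and
$\rho_jU_{j+k}=\gamma_jU'_{j-1}+\alpha_jU'_{j+k}$. The same two
substitutions give Equation \ref{back}, so $(D')^*U'=0$. These formulas also
show that $V'$ and $U'$ span $\R^3$.
\endproof

Iterating, we get triples $(D^{\ell},V^{\ell},U^{\ell})$ for $\ell\geq 0$.
The frame $V^{\ell}$ represents $P^{\ell}$. By Theorem \ref{mate},
$U^{\ell}$ represents a bird, which we call $R^{(\ell)}$. Write $R=R^{(0)}$.
Equation \ref{back} says that
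\begin{equation}
\label{outward}
R^{(\ell)}_{j+1}=\big(\Delta_k(R^{(\ell+1)})\big)_j.
\end{equation}
So $R^{(\ell)}$ is a cyclic relabeling of $\Delta_k^{-\ell}(R)$.

\subsection{The Conserved Matrices}

Define the rank one matrices
$$X_j=\delta_{j+k}V_jU_{j+k}^{\top},\hskip 30pt
Y_j=\gamma_jV_{j+K}U_j^{\top}.$$
Then $T=\sum_{j=1}^n(X_j+Y_j)$ and $N=\sum_{j=1}^nV'_jU_j^{\top}$.

\begin{lemma}
\label{conserve}
$X_j+Y_j=Y'_{j-1}+X'_j$ for all $j$. Also $T'=T$ and $N'=N$, and hence
$\Phi'=\Phi$.
\end{lemma}

\startproof
By Equations \ref{pairU} and \ref{solveV},
\begin{align*}
\rho_j(Y'_{j-1}+X'_j)
&=\gamma_jV'_{j+k}(U'_{j-1})^{\top}+\delta_{j+k}V'_j(U'_{j+k})^{\top}\\
&=\gamma_j(\alpha_jV'_{j+k}-\delta_{j+k}V'_j)U_j^{\top}
+\delta_{j+k}(\beta_{j+k}V'_j-\gamma_jV'_{j+k})U_{j+k}^{\top}\\
&=\rho_j(Y_j+X_j).
\end{align*}
Dividing by $\rho_j$ and summing gives $T'=T$. Re-indexing the sum for $N'$
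and using Equation \ref{back}, we get
$$N'=\sum_jV'_j(\alpha'_jU'_j+\gamma'_{j-K}U'_{j-K})^{\top}
=\sum_jV'_jU_j^{\top}=N.$$
The claim about $\Phi$ follows from its definition.
\endproof

\begin{lemma}
For every index $m$,
\begin{equation}
\label{flux}
\Phi=\sum_{j=m-k}^m(X_j+Y_j)-V'_mU_m^{\top}.
\end{equation}
\end{lemma}

\startproof
Call the right side $\Phi_m$. We have
$$Y_m-V'_mU_m^{\top}=-\alpha_mV_mU_m^{\top},\hskip 20pt
V'_{m-1}U_{m-1}^{\top}-X_{m-K}=\beta_{m-1}V_mU_{m-1}^{\top}.$$
Therefore, by Equation \ref{adj},
$$\Phi_m-\Phi_{m-1}=V_m\big(\delta_{m+k}U_{m+k}+\beta_{m-1}U_{m-1}
-\alpha_mU_m-\gamma_{m-K}U_{m-K}\big)^{\top}=0.$$
Finally, $\sum_{m=1}^n\Phi_m=KT-N=n\Phi$.
\endproof

Combining the last three terms of Equation \ref{flux}, we can also write
\begin{equation}
\label{flux2}
\Phi=\sum_{j=m-k}^{m-1}(X_j+Y_j)
+V_m(\delta_{m+k}U_{m+k}-\alpha_mU_m)^{\top}.
\end{equation}

\noindent
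{\bf Remark:\/} If we set $k=1$, Equation \ref{flux2} shows that
$(X_{m-1}+Y_{m-1})\Phi^{-1}$ is the projection along $V_m$ onto the span of
$V_{m-1}$ and $V_{m+1}$. The sum of these projections is Glick's matrix
\cite{GLICK}. So $G_P$ is a generalization of it.
\medskip

For $a\leq b$ define the partial sum
$$S(a,b)=\sum_{j=a}^{b-1}(Y_j+X_{j+1}).$$
When $a<b$, Lemma \ref{conserve} gives $S(a,b)=Y_a+X_b+S'(a,b-1)$. By
induction,
\begin{equation}
\label{telescope}
S(a,b)=\sum_{\ell=0}^{b-a-1}\big(Y_a^{\ell}+X_{b-\ell}^{\ell}\big).
\end{equation}

\subsection{The Tents}

From now on we choose linear coordinates, separately for $V$ and for $U$, so
that $P$ and $R$ are both in standard position. By Equation \ref{gauge} we
may assume that all the $V_j$ and $U_j$ have positive third coordinate.
Then $V_j^{\ell}$ is a positive multiple of $(P_j^{\ell},1)$. Also,
$U_j^{\ell}$ is a positive multiple of $(R_j^{(\ell)},1)$: The multiples have
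a common sign at each level by Equation \ref{gauge}, and the signs at
consecutive levels agree by Equation \ref{back}.

For $a<b$, set $h=b-a$. The {\it tent over\/} $(a,b)$ is the polygonal path
from $R_a$ to $R_b$ with vertices
$$R_a^{(0)},\ R_a^{(1)},\ \dots,\ R_a^{(h)}=R_{b-h}^{(h)},\ \dots,\
R_{b-1}^{(1)},\ R_b^{(0)}.$$
Its two sides run along the spiral paths of \cite[\S 7.2]{BIRD}. In this
section $\eta_j^{(\ell)}$ denotes the argument of the $j$th $k$-diagonal of
$R^{(\ell)}$, and $\eta_j=\eta_j^{(0)}$.

\begin{lemma}
\label{tentturn}
The successive edges of the tent over $(a,b)$ have arguments which increase
from $\eta_{a-k}$ to $\eta_b$.
\end{lemma}

\startproof
By Equation \ref{outward} and Lemma \ref{quad}, the points
$$R_j^{(\ell+1)},\hskip 10pt R_{j+1}^{(\ell)},\hskip 10pt
R_{j+K}^{(\ell)},\hskip 10pt R_{j+K}^{(\ell+1)}$$
lie in order on a directed line of argument $\eta_{j+1}^{(\ell)}$. By
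Lemma \ref{turn} we can choose the arguments so that
$\eta_j^{(\ell)}<\eta_j^{(\ell+1)}<\eta_{j+1}^{(\ell)}$. The edges of the
tent then have arguments
$$\eta_{a-k}^{(0)}<\cdots<\eta_{a-k}^{(h-1)}<\eta_{a+1}^{(h-1)}
<\eta_{a+2}^{(h-2)}<\cdots<\eta_b^{(0)},$$
as claimed.
\endproof

\begin{lemma}
\label{tent}
Suppose that $m+K\leq m'\leq m+n-K$. Define
$$u(x)=\det(x-R_m,R_{m'}-R_m).$$
Then $u\geq 0$ on the tents over $(m,m')$ and $(m,m+k)$, and $u\leq 0$ on
the tents over $(m',m+n)$ and $(m-k,m)$. Moreover $u(R_{m-k})<0$.
\end{lemma}

\startproof
By Lemma \ref{left}, $R_{m'}$ lies strictly to the left of the $k$-diagonals
which start at $R_{m-k}$ and at $R_m$. Hence $u(R_{m-k})<0<u(R_{m+k})$, and
$R_{m'}-R_m$ has an argument $\theta_*\in(\eta_{m-k},\eta_{m-k}+\pi)$. By the
same lemma, $R_m$ lies strictly to the left of the $k$-diagonal which starts
at $R_{m'}$. So $\sin(\eta_{m'}-\theta_*)>0$. Since
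$\eta_{m'}<\eta_{m-k}+2\pi<\theta_*+2\pi$, we conclude that
$$\theta_*-\pi<\eta_{m-k}<\eta_{m'}<\theta_*+\pi.$$

Let $m\leq a<b\leq m'$. Along an edge of argument $\theta$, the change in $u$
has the sign of $\sin(\theta_*-\theta)$. By Lemma \ref{tentturn}, as we
traverse the tent over $(a,b)$, the function $u$ never increases after it
has decreased. So it takes its minimum at $R_a$ or at $R_b$. This handles
the first two tents.

Replacing $(m,m')$ by $(m',m+n)$ replaces $u$ by $-u$. So, for
$m'\leq a<b\leq m+n$, the maximum of $u$ on the tent is at an endpoint. This
handles the tents over $(m',m+n)$ and $(m+n-k,m+n)$. The latter is the tent
over $(m-k,m)$.
\endproof

\subsection{The Sign Lemma}

Let $\widehat o=(o,1)$ be the column vector representing the collapse point
of $P$.

\begin{lemma}[Sign]
Let $f$ be a nonzero real row vector with $f\widehat o=0$. Then there is a
column vector $u$ such that
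$$f\Phi u<0,\hskip 30pt f(T-2\Phi)u\geq 0.$$
\end{lemma}

\startproof
We use the polar angles from Lemma \ref{polar}. For some $\phi_*$, the number
$fV_j^{\ell}$ has the sign of $\sin(\phi_j^{\ell}-\phi_*)$. Define $m$ and
$m'$ by
$$\phi_m\leq\phi_*<\phi_{m+1},\hskip 30pt
\phi_{m'}\leq\phi_*+\pi<\phi_{m'+1}.$$
Both $\phi_{m'+1}-\phi_m$ and $\phi_{m+n+1}-\phi_{m'}$ exceed $\pi$. Hence
$m+K\leq m'\leq m+n-K$. In particular $fV_{m+1}>0$. Since
$\phi_j\leq\phi_j^{\ell}\leq\phi_{j+\ell}$, we have
\begin{equation}
\label{fsign}
\begin{array}{ll}
fV_j^{\ell}\geq 0 & \mbox{if } m<j \mbox{ and } j+\ell\leq m',\\[3pt]
fV_j^{\ell}\leq 0 & \mbox{if } m'<j \mbox{ and } j+\ell\leq m+n.
\end{array}
\end{equation}
Let $u$ be the coefficient vector of the affine function in Lemma \ref{tent}.
Then $(U_j^{\ell})^{\top}u$ has the sign of that function at $R_j^{(\ell)}$.
In particular $U_m^{\top}u=U_{m'}^{\top}u=0$.

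In Equation \ref{flux}, the terms $X_{m-k}$ and $Y_m$ and $V'_mU_m^{\top}$
all annihilate $u$. The same goes with $m'$ in place of $m$. Therefore
$$\Phi u=S(m-k,m)u=S(m'-k,m')u.$$
Since $T=S(m-k,m+n-k)$, we get
\begin{equation}
\label{split}
(T-2\Phi)u=S(m,m'-k)u+S(m',m+n-k)u.
\end{equation}

By Equation \ref{telescope}, $S(m-k,m)$ is a positive combination of the
matrices
$$V_{m+1}^{\ell}(U_{m-k}^{\ell})^{\top},\hskip 20pt
V_{m-\ell}^{\ell}(U_{m+k-\ell}^{\ell})^{\top},\hskip 20pt 0\leq\ell<k.$$
Multiply by $f$ on the left and $u$ on the right, and use
Equation \ref{fsign} and Lemma \ref{tent}. For the first matrix, the
$f$-factor is non-negative, and the $u$-factor is non-positive because it
comes from the tent over $(m-k,m)$. Both factors are nonzero when $\ell=0$.
For the second matrix, the $f$-factor is non-positive (add $n$ to the
index), and the $u$-factor is non-negative because it comes from the tent
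over $(m,m+k)$. Hence $f\Phi u<0$.

Similarly, $S(m,m'-k)$ is a positive combination of the matrices
$$V_{m+K}^{\ell}(U_m^{\ell})^{\top},\hskip 20pt
V_{m'-k-\ell}^{\ell}(U_{m'-\ell}^{\ell})^{\top},\hskip 20pt
0\leq\ell\leq m'-m-K.$$
All the $f$-factors are non-negative by Equation \ref{fsign}. All the
$u$-factors come from the tent over $(m,m')$, so they are non-negative too.
For $S(m',m+n-k)$ the same argument makes all the factors non-positive. So
Equation \ref{split} gives $f(T-2\Phi)u\geq 0$.
\endproof

\subsection{The End of the Proof}

Let $e=(0,0,1)^{\top}$.

\begin{lemma}
\label{top}
$Te=\tau\widehat o$ and $\Phi e=\kappa\widehat o$, where $\kappa>0$ and
$\tau/\kappa>n/K>2$.
\end{lemma}

\startproof
Every $(U_j^{\ell})^{\top}e$ is positive. By Lemma \ref{conserve} we may
evaluate Equation \ref{TN} at any level $\ell$. So $Te$ and $Ne$ have
positive third coordinate and represent points of $H^{\ell}$, for every
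$\ell\geq 0$. These hulls shrink to $o$. Hence $Te=\tau\widehat o$ and
$Ne=\sigma\widehat o$ with $\tau,\sigma>0$. So $\Phi e=\kappa\widehat o$,
where $n\kappa=K\tau-\sigma<K\tau$.

It remains to see that $\kappa>0$. Let $P_m$ be an extreme point of $H^0$.
Choose a row vector $f$ with $fV_m=0$ which is positive on the other $V_j$.
Then $f\widehat o>0$, and Equation \ref{flux2} gives $f\Phi e>0$.
\endproof

\noindent
{\bf Statement 1 of Theorem \ref{formula}:\/}
Theorem \ref{mate} shows that $T$ and $\Phi$ are defined. Suppose that
$f\Phi=0$. Then $f\widehat o=0$ by Lemma \ref{top}, and so $f=0$ by the Sign
Lemma. Hence $\Phi$ is invertible.

If we rescale a lift $V_j$, its coefficients in Equation \ref{rel} scale
inversely. If we rescale the $j$th relation, $U_j$ scales inversely. Neither
change affects $T$ or $N$. A change of basis in the solutions of
Equation \ref{adj} multiplies $T$ and $\Phi$ on the right by the same
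invertible matrix. So $G_P$ depends only on $P$. We also have
$G_{A(P)}=AG_PA^{-1}$ for $A\in GL_3(\R)$, which justifies our use of
standard position.

We can take the coefficients in Equation \ref{rel} to be $3\times 3$
determinants of the $V_j$. Equation \ref{adj} has constant rank on
$B_{k,n}$, so near any bird Cramer's rule gives a frame $U$ which is
rational over $\Q$ in the vertices. Thus $G_P$ is locally given by rational
functions without poles. Since $B_{k,n}$ is connected, these are the same
rational functions everywhere.

\medskip\noindent
{\bf Statement 2:\/} This follows from Lemma \ref{conserve}.

\medskip\noindent
{\bf Statement 3:\/}
By Lemma \ref{top}, $G_P\widehat o=\lambda\widehat o$ with
$\lambda=\tau/\kappa>2$. The other two eigenvalues of $G_P$ are those of the
map $f\mapsto fG_P$ on the plane $E$ of row vectors with $f\widehat o=0$.
Suppose that one of them, $\mu$, is real. Choose a nonzero $f\in E$ with
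$fG_P=\mu f$. Then $fT=\mu f\Phi$. With $u$ as in the Sign Lemma,
$$(\mu-2)\,f\Phi u=f(T-2\Phi)u\geq 0,\hskip 30pt f\Phi u<0.$$
Hence $\mu\leq 2$. So $\lambda$ is simple, and it is the only eigenvalue in
$(2,\infty)$.

The left eigenvector for $\lambda$ does not lie in $E$. So it defines a line
$\Lambda(P)$ which misses $o$. This line is $\Delta_k$-invariant and
projectively natural, and it varies continuously with $P$. For $m\geq 0$,
let $O_m$ be the set of birds $P$ such that $\Lambda(P)$ misses $H^m$. These
sets are open, increasing and projectively invariant, and they cover
$B_{k,n}$. By Theorem \ref{cage}, a single $O_m$ contains the whole orbit of
$P$. Since $P^{\ell-m}\in O_m$, the line $\Lambda(P)$ misses $H^{\ell}$ for
every $\ell\in\Z$. So $\Lambda(P)$ is the horizon. This completes the proof
of Theorem \ref{formula}.

\end{document}
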